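# Demazure tableaux by appending one column

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Proctor–Willis characterizations of Demazure tableaux. It never computes the right key. Instead we append one column to the reading word and ask whether the longest decreasing subword gets longer. The same test gives an elementary proof of the Lascoux–Schützenberger formula for Demazure characters.

## 1. Introduction

A semistandard tableau $T$ is a *Demazure tableau* for a permutation $\pi$ if its right key $R(T)$ is entrywise at most the key $Y$ of $\pi$. The main theorem of Proctor and Willis [PW, Theorem 10.1] characterizes these tableaux by two systems of box-by-box conditions, one looking east and one looking southwest. Combined with a theorem of Lascoux and Schützenberger [LS], it gives two formulas for the Demazure character [PW, Corollary 10.2].

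### Previous results

The proof in [PW] rests on Willis's theorem [W] that a scanning procedure computes $R(T)$. Willis proves this by following entries through a sequence of jeu de taquin column swaps. Other descriptions of $R(T)$ have been found since.

- Shimozono and Yu [SY; Yu, §3.1] recast scanning as an action of words on sets. They show that the action respects Knuth equivalence and evaluate it on antinormal tableaux.
- Kushwaha, Raghavan and Viswanath [KRV] compute keys by Deodhar lifts.
- Lapointe and Pena [LP, Lemma 22 and Proposition 27] show that each column of $R(T)$ is the entrywise supremum of a set of decreasing subwords, and that this supremum is a Knuth invariant. Their work is the closest to ours.

The shortest proof that I can assemble from this literature has three stages. One proves a formula for $R(T)$ as in [Yu] or [LP] and matches it with the scanning procedure. One then runs the arguments of [PW, §§5 and 8], which use several properties of scanning paths that are left to the reader there.

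The character formula is a further input, quoted in [PW] and [LP]. Its known proofs use the plactic algebra [LS], crystal operators (see [Ka, Yu]), or the Yang–Baxter equation [BBBG].

### What is new

Let $T_1,\dots,T_m$ and $Y_1,\dots,Y_m$ be the columns of $T$ and $Y$, each read from bottom to top. Let $\operatorname{lds}(v)$ be the length of a longest strictly decreasing subword of a word $v$. Our proofs pass through the test

$$\operatorname{lds}(T_jT_{j+1}\cdots T_m\,Y_j)\le |Y_j|\qquad\text{for every }j.$$

This test could be deduced from the formula of [LP], but we prove it directly. The contribution is the following two proofs.

1. **The Proctor–Willis theorem (§3).** No formula for $R(T)$ is needed, and the only Knuth invariant used is the integer $\operatorname{lds}$. The scanning paths are the level sets of a depth function. Both systems of conditions then reduce to the same inequality. We analyze no slides and do not need the remnants of scanning to be tableaux. Willis's theorem comes out as a byproduct.
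2. **The character formula (§4).** We prove it directly from the divided difference definition, using one short lemma about $\operatorname{lds}$. No crystal operators, bracket matching or insertion are used.

The only tableau theory we import is the definition of the right key, which the statement itself requires.

## 2. Definitions and statements

Fix $n$, a permutation $\pi=(\pi_1,\dots,\pi_n)$, and a partition $\lambda$ with at most $n$ parts and column lengths $\zeta_1\ge\dots\ge\zeta_m$. As in [PW], the box $(j,i)$ lies in **column** $j$ and **row** $i$, and $[a,b]$ denotes an integer interval.

Let $T$ be a semistandard tableau of shape $\lambda$ with entries in $[1,n]$. Let $Y=Y_\lambda(\pi)$ be the tableau whose $j$th column contains $\pi_1,\dots,\pi_{\zeta_j}$.

"Decreasing" always means strictly decreasing. A *column* is a decreasing word $Z=Z(\zeta)\cdots Z(1)$, and columns of equal length are compared entrywise. Thus $T_j(i)=T(j,i)$. Put

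$$w_j=T_jT_{j+1}\cdots T_m .$$

The boxes are ordered as they are read in $w_1$.

**The right key** [LS; F, Appendix A.5]. Knuth equivalence $\equiv$ is the congruence on words generated by

$$xzy\equiv zxy\quad(x\le y<z),\qquad yxz\equiv yzx\quad(x<y\le z).$$

A *frank factorization* of $T$ is a product of columns that is Knuth equivalent to $w_1$ and whose lengths are a rearrangement of $\zeta_1,\dots,\zeta_m$. Equivalently, it is the column word of a skew tableau with such column lengths that rectifies to $T$. For each $j$ there is a frank factorization whose last column has length $\zeta_j$, and that column does not depend on the choice. By definition it is the $j$th column $R_j$ of $R(T)$.

**Scanning** [PW, §4]. Fix $j$, and let $T^{(j,\zeta_j)}$ consist of columns $j,\dots,m$ of $T$. For $i=\zeta_j,\dots,1$ do the following.

- Inspect the bottom boxes of the nonempty columns of $T^{(j,i)}$ from left to right.
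- Select the first one, and then each one whose entry is at least the entry last selected.
- Call the set of selected boxes the *path* $P(j,i)$, and delete it to obtain $T^{(j,i-1)}$.

The path $P(j,i)$ starts at the box $(j,i)$.

**The sets $A$** [PW, §5]. If some entry of $T^{(l,k)}$ to the right of column $l$ exceeds $Y(l,k)$, put $A(l,k)=\varnothing$. Otherwise put

$$A(l,k)=\bigl[\,k,\ \min\{Y(l,k),\ T(l,k+1)-1,\ T(l+1,k)\}\,\bigr].$$

A missing $T(l,k+1)$ is read as $n+1$, and a missing $T(l+1,k)$ as $n$.

**The sets $B$** [PW, §8]. Fix a box $(l,k)$. For $j<l$, define $a_j$ and $b_j$ by

$$(l-1,k)\in P(j,a_j),\qquad (l,k+1)\in P(j,b_j),$$

with $b_j=\zeta_j+1$ if $k=\zeta_l$. Lemma 4 below shows that these indices exist. Let $E(j,i)$ be the entry in the last box of $P(j,i)$ to the left of column $l$. Put

$$B(l,k)=[k,Y(l,k)]\ \cap\ \bigcap_{j<l}\ \bigcup_{i=a_j}^{b_j-1}\,[E(j,i),Y(j,i)].$$

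**Theorem 1.** *The following are equivalent.*

- (i) $R(T)\le Y$.
- (ii) $T(l,k)\in A(l,k)$ *for every box* $(l,k)$.
- (iii) $T(l,k)\in B(l,k)$ *for every box* $(l,k)$.
- (iv) $\operatorname{lds}(w_jY_j)\le\zeta_j$ *for every* $j$.

The equivalence of (i), (ii) and (iii) is [PW, Theorem 10.1].

Let $s_t$ exchange the values $t,t+1$ in a permutation, and the variables $x_t,x_{t+1}$ in a polynomial. Put

$$\rho_tf=\frac{x_tf-s_t(x_tf)}{x_t-x_{t+1}}.$$

Write $\pi=s_{t_r}\cdots s_{t_1}(1,\dots,n)$ with $r$ minimal. The *Demazure character* is $d_\lambda(\pi;x)=\rho_{t_r}\cdots\rho_{t_1}x^\lambda$. The *weight* of a word or tableau is the product of the variables indexed by its entries.

**Theorem 2** ([LS]; [PW, Corollary 10.2]). *The polynomial $d_\lambda(\pi;x)$ is the sum of the weights of the tableaux that satisfy the conditions of Theorem 1.*

## 3. Proof of Theorem 1

A *chain* is a sequence of boxes, in reading order, with decreasing entries. Each step of a chain goes weakly right, so by semistandardness it goes **strictly up**. In particular $\operatorname{lds}(w_j)\le\zeta_j$.

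We need one classical fact [S, Kn], whose proof we include.

**Lemma 3.** *Knuth equivalent words have the same* $\operatorname{lds}$.

*Proof.* A decreasing subword survives an elementary move unless it uses both exchanged letters, in the order $zx$. In that case replace $zx$ by $zy$ for the move $zxy\to xzy$, and by $yx$ for the move $yzx\to yxz$. ∎

### Step 1: (i) is equivalent to (iv)

Fix $j$. Take a frank factorization of the tableau with columns $T_j,\dots,T_m$ whose last column has length $\zeta_j$. Prefixing $T_1\cdots T_{j-1}$ gives a frank factorization of $T$, so that last column is $R_j$. Thus $w_j\equiv uR_j$ for some word $u$. By Lemma 3,

$$\operatorname{lds}(uR_j)\le\zeta_j,\qquad \operatorname{lds}(w_jY_j)=\operatorname{lds}(uR_jY_j).$$

If $R_j(i)>Y_j(i)$ for some $i$, then $R_j(\zeta_j)\cdots R_j(i)\,Y_j(i)\cdots Y_j(1)$ is a decreasing subword of length $\zeta_j+1$.

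Now suppose $R_j\le Y_j$. Take a decreasing subword of $uR_jY_j$ that meets $Y_j$, and let $Y_j(i)$ be its first letter there. Its earlier letters exceed $Y_j(i)\ge R_j(i)$, so they avoid the suffix $R_j(i)\cdots R_j(1)$ of $uR_j$. Replace its part in $Y_j$, which has at most $i$ letters, by this suffix. The result is a decreasing subword of $uR_j$ that is at least as long. Hence $\operatorname{lds}(uR_jY_j)\le\zeta_j$.

### Step 2: depth

Fix $j$ and consider only the boxes in columns $\ge j$. The *depth* $\delta(c)$ of a box $c$ is the largest number of boxes in a chain that lies in these columns and ends at $c$. Put

$$p_j(c)=\zeta_j+1-\delta(c).$$

Chains go strictly up, and column $j$ is itself a chain. Therefore

$$k\le p_j(l,k)\le\zeta_j,\qquad p_j(j,k)=k. \tag{1}$$

A decreasing subword of $w_jY_j$ longer than $\zeta_j$ must meet both factors. So it steps from some box $c$ to some letter $Y_j(i)<T(c)$. The longest decreasing subword making this step has length $\delta(c)+i$, which exceeds $\zeta_j$ exactly when $i\ge p_j(c)$. Since $Y_j(i)$ increases with $i$, condition (iv) is equivalent to

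$$T(c)\le Y\bigl(j,p_j(c)\bigr)\quad\text{for every $j$ and every box $c$ in columns $\ge j$.} \tag{$*$}$$

The next lemma is the layering familiar from patience sorting [S, AD].

**Lemma 4.** *The boxes of $T^{(j,i)}$ are those with $p_j\le i$, and the boxes of $P(j,i)$ are those with $p_j=i$.*

*Proof.* Use downward induction on $i$. The first assertion holds for $i=\zeta_j$, and the two assertions for $i$ give the first for $i-1$. So assume that $T^{(j,i)}$ consists of the boxes of depth at least $r=\zeta_j+1-i$.

Such a box has depth greater than $r$ exactly when an earlier box of $T^{(j,i)}$ has a larger entry. The bottom of a column is its first box and holds its largest entry. So the boxes of depth $r$ are the column bottoms of $T^{(j,i)}$ whose entries are at least those of all earlier bottoms. These are the boxes that scanning selects. ∎

For example, the tableau in [PW, Figure 1] has the following word and depths for $j=1$. The six level sets are the six paths displayed there.

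$$\begin{array}{r|c|c|c|c|c}
w_1&7\,5\,4\,3\,2\,1&8\,6\,4\,3\,2&8\,5\,4\,3&8\,3&9\,5\\ \hline
\delta&1\,2\,3\,4\,5\,6&1\,2\,3\,4\,5&1\,3\,4\,5&1\,5&1\,3
\end{array}$$

### Step 3: (ii) is equivalent to $(*)$

The bounds $k\le T(l,k)\le\min\{T(l,k+1)-1,\,T(l+1,k)\}$ hold in every semistandard tableau. Also, $(l,k)$ is the bottom of column $l$ in $T^{(l,k)}$. So $T(l,k)\in A(l,k)$ says exactly that every entry of $T^{(l,k)}$ is at most $Y(l,k)$.

By Lemma 4, this means that $T(c)\le Y(l,k)$ whenever $p_l(c)\le k$. Since $Y(l,k)$ increases with $k$, these conditions, taken over all $(l,k)$, amount to $(*)$.

### Step 4: (iii) is equivalent to $(*)$

Fix $c=(l,k)$. By (1), the condition $T(c)\in[k,Y(l,k)]$ is the inequality $(*)$ for $c$ and $j=l$. Now let $j<l$ and $p=p_j(c)$. It remains to show that

$$T(c)\in\bigcup_{i=a_j}^{b_j-1}[E(j,i),Y(j,i)]\iff T(c)\le Y(j,p). \tag{2}$$

We use Lemma 4 in each of the following observations.

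- **$a_j\le p$.** In a chain ending at $c$, move the boxes of column $l$ one step left. Their entries do not increase, and they still lie above all earlier boxes of the chain. We obtain an equally long chain ending at $(l-1,k)$.
- **$p<b_j$.** A chain ending at $(l,k+1)$ can be extended by $c$. If that box is missing, then $b_j=\zeta_j+1>p$.
- **$E(j,p)\le T(c)$**, because the path $P(j,p)$ selects $c$.
- **$E(j,i)>T(c)$ for $p<i<b_j$.** For such $i$, the remnant $T^{(j,i)}$ contains $c$ but not $(l,k+1)$. So $c$ is a column bottom that $P(j,i)$ passes over.

Thus $p$ is the largest index $i\in[a_j,b_j-1]$ with $E(j,i)\le T(c)$. Since $Y(j,i)$ increases with $i$, (2) follows. This proves Theorem 1. ∎

**Remark (Willis's theorem).** Let $S_j(i)$ be the last entry of $P(j,i)$, which is also its largest. Every box of depth $r+1>1$ is preceded by a box of depth $r$ with a larger entry, so $S_j$ is a column. Steps 1 and 2 apply with any column $Z$ of length $\zeta_j$ in place of $Y_j$, and give $R_j\le Z\iff S_j\le Z$. Taking $Z=R_j$ and $Z=S_j$ yields $R_j=S_j$.

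## 4. Proof of Theorem 2

Let $D(\pi)$ be the set of words $w=T_1\cdots T_m$ over $[1,n]$, cut into factors of lengths $\zeta_1,\dots,\zeta_m$, such that

$$\operatorname{lds}(T_j)=\zeta_j\quad\text{and}\quad\operatorname{lds}(T_j\cdots T_mY_j)\le\zeta_j\qquad\text{for all }j. \tag{3}$$

The first condition says that each $T_j$ is a column. The second then forces the rows to increase weakly, since $T_j(k)>T_{j+1}(k)$ would give a decreasing subword of $T_jT_{j+1}$ of length $\zeta_j+1$. So $D(\pi)$ consists exactly of the words of the semistandard tableaux that satisfy (iv).

For a set $K$ of words, write $\langle K\rangle$ for the sum of their weights. If $\pi$ is the identity, then $Y(j,i)=i$. By (1), condition $(*)$ then holds for $T=Y$ and for no other $T$. So $\langle D(\pi)\rangle=x^\lambda$ in this case.

Each step of a reduced expression adds an inversion. It therefore suffices to prove

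$$\rho_t\langle D(\pi)\rangle=\langle D(s_t\pi)\rangle\qquad\text{whenever $t$ precedes $t+1$ in $\pi$.} \tag{4}$$

The argument borrows the free blocks of Bender and Knuth [BK] and the outline of Kashiwara's string property [Ka].

Call the letters $t$ and $t+1$ *active*. A *drop* of a word is a pair of positions carrying $t+1$ and then $t$, with no active letter between them. Write $v\sim\tilde v$ if the two words have the same length, the same inactive letters in the same positions, and the same drops. Corresponding factors of equivalent words are equivalent.

**Lemma 5.** *If $v\sim\tilde v$, then* $\operatorname{lds}(v)=\operatorname{lds}(\tilde v)$.

*Proof.* Take a decreasing subword of $v$. If it has at most one active letter, the same positions give a decreasing subword of $\tilde v$. Otherwise it has $t+1$ at a position $q$, followed by $t$ at a position $q'$. The interval $[q,q']$ then contains a drop, which is common to both words. Use that drop in place of $q,q'$. The lemma follows by symmetry. ∎

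Call a word *high* if its last active letter is $t+1$, and *low* otherwise. Let $K_{\rm low}$ be the set of low words in an equivalence class $K$.

**Lemma 6.** *For every class $K$, we have* $\rho_t\langle K_{\rm low}\rangle=\rho_t\langle K\rangle=\langle K\rangle$.

*Proof.* The drops are pairwise disjoint. If there are $e$ of them, they cut the other active positions into blocks of sizes $N_0,\dots,N_e\ge0$. The words of $K$ arise by filling each block independently with a weakly increasing word in $t,t+1$. Such a word is low exactly when its last block contains no $t+1$.

Put $h_N=x_t^N+x_t^{N-1}x_{t+1}+\dots+x_{t+1}^N$, and let $M$ be the weight of the inactive letters. Then

$$\langle K_{\rm low}\rangle=F\,x_t^{N_e},\qquad\langle K\rangle=F\,h_{N_e},\qquad\text{where } F=M\,(x_tx_{t+1})^e\,h_{N_0}\cdots h_{N_{e-1}}.$$

The operator $\rho_t$ commutes with multiplication by polynomials symmetric in $x_t,x_{t+1}$. Since $\rho_t1=1$ and $\rho_tx_t^N=h_N$, the lemma follows. ∎

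*Proof of (4).* Since $t$ precedes $t+1$ in $\pi$, every column of $Y$ that contains $t+1$ also contains $t$. The key $Y'$ of $s_t\pi$ is obtained by changing $t$ to $t+1$ in each column that contains $t$ but not $t+1$. So $Y\le Y'$, and $(*)$ gives $D(\pi)\subseteq D(s_t\pi)$.

In a product $wZ$, a drop straddles the two factors exactly when $w$ is high and the first active letter of $Z$ is $t$. No $Y'_j$ has $t$ as its first active letter. Hence, for $w\sim\tilde w$ and all $j$:

- (a) $wY'_j\sim\tilde wY'_j$;
- (b) $wY_j\sim wY'_j$ if $w$ is low;
- (c) $wY_j\sim\tilde wY_j$ if $w$ and $\tilde w$ are both high.

Apply Lemma 5 to the factors that occur in (3). By (a), $D(s_t\pi)$ is a union of classes. Let $K$ be one of them. By (b), every low word of $K$ lies in $D(\pi)$. By (c), either all or none of its high words do.

So $K\cap D(\pi)$ is $K_{\rm low}$ or $K$. In both cases Lemma 6 gives $\rho_t\langle K\cap D(\pi)\rangle=\langle K\rangle$. Summing over the classes $K\subseteq D(s_t\pi)$ proves (4), and with it Theorem 2. ∎
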